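\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bk}{\Bbbk}
\newcommand{\kc}{\overline{\Bbbk}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\SA}{\textup{(SA)}}

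\begin{document}

\title[Compactifications of $\mathbb{A}^N$ with a prescribed factor]{Compactifications of affine spaces with a prescribed factor over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth del Pezzo variety of degree at least three over a field of characteristic zero, for instance a smooth cubic hypersurface or intersection of two quadrics of any dimension $\ge 2$. We prove that $X$ is stably rational if and only if $X\times Y$ is a compactification of an affine space for some smooth projective rational variety $Y$. Over the complex numbers, we also determine, up to purely transcendental base change, which conics and Severi--Brauer varieties are generic fibers of Mori fiber spaces containing an affine space.
\end{abstract}

\maketitle

Throughout, $\bk$ is an arbitrary field of characteristic zero and $\kc$ is an algebraic closure of it.

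\section{Introduction}

\subsection{Affine spaces in Fano varieties}
An $\bA^r$-cylinder in a variety is an open subset of the form $\bA^r\times Z$. A Mori fiber space has a vertical $\bA^r$-cylinder exactly when its generic fiber has an $\bA^r$-cylinder (\cite[Lemma 3]{DK18}). This led Sawahara to ask which Fano varieties over a non-closed field contain cylinders of a given rank (\cite[Problem 1.1]{Sw}). We are concerned with the largest possible rank.

\begin{prob}\label{prob1}
Which Fano varieties of dimension $n$ over $\bk$ contain $\bA^n_{\bk}$?
\end{prob}

Rationality is necessary, but it is far from sufficient. A smooth del Pezzo surface of rank one contains $\bA^2_{\bk}$ only in degree at least $8$ (\cite{DK18}), although all those of degree $5$ are rational. The log canonical del Pezzo surfaces of rank one containing $\bA^2_{\bk}$ are listed in \cite{Sw}. Over $\bC$, the smooth Fano threefolds of rank one containing $\bA^3$ are $\bP^3$, the quadric, the quintic del Pezzo threefold and certain threefolds of genus $12$ (\cite{Fur}). In particular, the smooth intersection of two quadrics is excluded. Forms of the quintic threefold are treated in \cite{DK19}.

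\subsection{Completions into Mori fiber spaces}
A fibration may contain an affine space even if its fibers do not. Completions of $\bA^3$ into del Pezzo fibrations and conic bundles were constructed in \cite{DK17,DKN}, and Dubouloz, Kishimoto and Palka found completions of affine spaces into Mori fiber spaces with non-rational fibers (\cite{DKP}). These works use specially chosen families. Here we prescribe the family in advance and only allow its base to be enlarged. For a constant family, this is the stable form of Problem \ref{prob1}.

\begin{prob}\label{prob2}
For which $X$ is there a rational variety $Y$ such that $X\times Y$ contains an affine space?
\end{prob}

Such an $X$ is stably rational. The condition looks much stronger than that, because it is biregular. For instance, it provides a smooth morphism from an affine space to $X$.

\subsection{Main results}
A {\it del Pezzo variety of degree $d$} is a smooth projective variety $X$ of dimension $n\ge2$ such that $-K_{X_{\kc}}\sim(n-1)H$ for an ample divisor $H$ with $H^n=d$. Smooth cubic hypersurfaces and smooth complete intersections of two quadrics have degree $3$ and $4$, respectively. Our first result solves Problem \ref{prob2} for $d\ge3$, in all dimensions and over all fields of characteristic zero.

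\begin{thm}\label{main}
Let $X$ be a del Pezzo variety of degree $d\ge3$ over $\bk$, and let $T$ be a variety such that $X\times T$ is rational. Then there is a smooth projective variety $Y$, birational to $T\times\bP^m$ for some $m$, such that $X\times Y$ contains an affine space. In particular, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is stably rational.
\item[(b)] $X\times Y$ contains an affine space for some smooth projective rational variety $Y$.
\end{enumerate}
\end{thm}

Combined with the work of Tschinkel and Zhang \cite{TZ}, this gives a criterion for quartic del Pezzo surfaces in terms of Galois cohomology. It also shows that some smooth cubic threefolds are direct factors of smooth compactifications of affine spaces (Corollaries \ref{dp4} and \ref{cubic}).

Our second result concerns arbitrary families.

\begin{thm}\label{main2}
Let $K$ be a finitely generated field over $\bC$ and let $V$ be a smooth projective variety over $K$. Then the following are equivalent:
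\begin{enumerate}
\item[(a)] The field $K(V)$ is stably rational over $\bC$.
\item[(b)] For some purely transcendental extension $K'/K$ of finite type, $V_{K'}$ is the generic fiber of a morphism $W\to S$ of smooth projective complex varieties such that $W$ contains an affine space.
\end{enumerate}
If $V$ is a conic, or more generally a Severi--Brauer variety of positive dimension, they are also equivalent to:
\begin{enumerate}
\item[(c)] For some such $K'$, $V_{K'}$ is the generic fiber of a Mori fiber space containing an affine space.
\end{enumerate}
\end{thm}

The obstacle in Theorem \ref{main} is that a birational map $\bA^N\dashrightarrow X\times T$ contracts divisors onto special subvarieties of $X\times T$, while we may blow up only the second factor. We move these subvarieties by an involution of $X$ attached to $d-2$ generic points. The total space of a moved subvariety is then birationally a product with $X$, and we show that the blow-up of such a center can be transferred to the second factor. This produces an affine space minus a subset of codimension at least two. A separate argument removes that defect.

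Several ingredients come from earlier work. For cubics, the involutions are those of \cite{Man}. The transfer of blow-ups is a relative form of Asanuma's observation that the Rees algebra of an ideal in a polynomial ring depends stably only on the quotient ring (\cite{As}). We also use Jouanolou's device \cite{Jou} and affine modifications \cite{KZ}. Lemma \ref{torsor} is modeled on the affine spaces in projective bundles over $\bP^1$ studied by van Dobben de Bruyn \cite{vD}.

\subsection{Organization of article}
Section \ref{s2} introduces a stable version of containing an affine space. Section \ref{s3} shows that it is insensitive to subsets of codimension two, and \S\ref{s4} gives a criterion for it in terms of exceptional divisors. Theorems \ref{main} and \ref{main2} are proved in \S\ref{s5} and \S\ref{s6}. Applications are given in \S\ref{s7}. In \S\ref{s8} we show that smoothness is needed in Theorem \ref{main}, and we state what remains open.

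\begin{conventions}
A variety is a geometrically integral quasi-projective scheme over the base field. Rationality and stable rationality are meant over that field. A variety {\it contains an affine space} if it has a non-empty open subset isomorphic to one. An open subset is {\it big} if its complement has codimension at least two. An {\it affine bundle} is a torsor under a vector bundle. Mori fiber spaces are projective with $\bQ$-factorial terminal singularities.

Let $U\dashrightarrow U'$ be a birational map with $U$ smooth. A prime divisor of $U$ {\it is a divisor on $U'$} if the map is a local isomorphism at its generic point. If this holds for every prime divisor of $U$, then a big open subset of $U$ is isomorphic to an open subset of $U'$.
\end{conventions}

\begin{notation}\mbox{}
\begin{itemize}
\item $V_F$: the base change of $V$ to a field $F$.
\item $\Bl_ZV$: the blow-up of $V$ along a closed subscheme $Z$, which may be non-reduced.
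\item $\Tot(\sE)$: the total space of a vector bundle $\sE$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{s2}

\subsection{Varieties stably containing an affine space}

\begin{defin}
A variety $V$ {\it satisfies \SA} if $V\times Y$ contains an affine space for some rational variety $Y$.
\end{defin}

An affine space in a product $V\times Y$ lies over the smooth locus of $Y$. By Hironaka's theorem, we can therefore always replace $Y$ by a smooth projective birational model.

\begin{lem}\label{rules}
Let $V$ be a variety.
\begin{enumerate}
\item If $Y$ is rational and a non-empty open subset of $V\times Y$ satisfies \SA, then so does $V$.
\item If $P\to V$ is an affine bundle, then $P$ satisfies \SA\ if and only if $V$ does.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is clear. An affine bundle over an affine space is trivial by the Quillen--Suslin theorem, which gives the ``if'' part of (2).

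Suppose that $P$ satisfies \SA. Choose sections $s_0,\dots,s_m$ of an ample line bundle whose non-vanishing loci are affine and cover $V$. The open subset
\[J=\Big\{\sum s_it_i\ne0\Big\}\subset V\times\bP^m\]
is an affine bundle over $V$. It is an affine variety, being affine over the complement of the incidence divisor in $\bP^m\times\bP^m$. Hence $P\times_VJ\simeq\Tot(\sE)$ for a subbundle $\sE$ of some $\sO_J^{e}$.

Let $G$ be the Grassmannian of quotients of $\bk^e$ of the same rank as $\sE$, and let $\mathscr Q$ be the universal quotient. Let $J'\subset J\times G$ be the open subset where $\sE\to\mathscr Q$ is an isomorphism. It parametrizes retractions $\sO_J^e\to\sE$, so it is an affine bundle over $J$. By the ``if'' part, applied twice, $P\times_VJ'$ satisfies \SA. This variety is an open subset of $V\times\bP^m\times\Tot(\mathscr Q)$, so (1) applies.
\end{proof}

\subsection{Dilatations}
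Let $D$ be an effective Cartier divisor on $V$, let $\sE$ be a vector bundle on $V$, and let $s$ be a section of $\sE|_D$. Locally, choose an equation $g$ of $D$, linear fiber coordinates $u$ on $\Tot(\sE)$ and a lift $\tilde s$ of $s$. The functions $(u-\tilde s)/g$ are fiber coordinates of an affine bundle over $V$ which does not depend on these choices. We call it the {\it dilatation of $\Tot(\sE)$ along $(D,s)$}. It maps to $\Tot(\sE)$, isomorphically over $V\setminus D$.

\begin{lem}\label{torsor}
Let $W\to V$ be a $\Gm$-torsor. Let $D_1,\dots,D_q$ be pairwise disjoint divisors on $W$, given by homogeneous regular functions $g_i$. For each $i$, let $\alpha_i$ be a regular function of weight $\pm1$ without zeros on $D_i$. Let $W'\to W$ be obtained by adjoining all $(\alpha_i-1)/g_i$ to $\sO_W$. If $W'$ satisfies \SA, then so does $V$.
\end{lem}

\begin{proof}
Write $W$ as the complement of the zero section in a line bundle $\mathscr L$. The equations $g_i=\alpha_i-1=0$ define a section of $\mathscr L$ over the divisor $\sum D_i/\Gm$. The preimage of $W$ in the corresponding dilatation is $W'$. Thus $W'$ is open in an affine bundle over $V$, and Lemma \ref{rules} applies.
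\end{proof}

\section{Removing subsets of codimension two}\label{s3}

The following auxiliary result allows us to argue divisor by divisor in the rest of the article.

\begin{prop}\label{big}
If $V$ satisfies \SA, then so does every big open subset of $V$.
\end{prop}

We first treat two special cases.

\begin{lem}\label{plane}
$\bA^2\setminus\{0\}$ satisfies \SA.
\end{lem}

\begin{proof}
Let $\Gm$ act on $\SL_2$ by right multiplication by $\mathrm{diag}(\lambda,\lambda^{-1})$. For a row vector $v\ne0$ and $h\in\SL_2$, let $(x,w)$ be the first column of $h$ and put $(a,b)=vh$. The functions $x,w,a,b$ have weights $1,1,1,-1$. They make $(\bA^2\setminus\{0\})\times(\SL_2/\Gm)$ an affine bundle over $W_0/\Gm$, where
\[W_0=\{(x,w)\ne0,\ (a,b)\ne0\}\subset\bA^4 .\]
Let $W\subset W_0$ be given by $(x,a)\neq0$. Since $\SL_2/\Gm$ is rational, it suffices by Lemma \ref{rules} to show that $W/\Gm$ satisfies \SA.

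The divisors $x=0$, $a=0$ and $a=x$ are disjoint on $W$. The functions $w$, $b$ and $x$, respectively, have no zeros on them. Apply Lemma \ref{torsor} to these data. Then $W'$ is the preimage of $W$ in the affine space with coordinates $\delta,s,w_1,b_1$, where
\[x=1+\delta s,\qquad a=x+\delta,\qquad w=1+xw_1,\qquad b=1+ab_1 .\]
These formulas force $(x,w)$, $(a,b)$ and $(x,a)$ to be non-zero. Hence $W'=\bA^4$.
\end{proof}

\begin{lem}\label{hyper}
Let $f\ne0$ be a polynomial in $a=(a_1,\dots,a_{n-1})$. Then
\[U=\{(a,y)\in\bA^n: (f(a),y)\ne0\}\]
satisfies \SA.
\end{lem}

\begin{proof}
We may assume that $f$ is non-constant and $f(0)=1$. Take coordinates $b=(b_1,\dots,b_{n-1})$, $y$, $x$, $w$ of weights $-1,0,1,1$, and write $f(xb)=1+xg(x,b)$. Put
\[W=\{(x,w)\ne0,\ (x,y)\ne0,\ (f(xb),y)\ne0\}\subset\bA^{n+2}.\]
Consider the map
\[(W/\Gm)\times\bA^{n-1}\to U\times\bP^1,\qquad (b,y,x,w;c)\mapsto(xb-yc,\ y,\ [x:w]).\]
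It is an affine bundle over the open subset $(x,y)\ne0$. Indeed, the linear map $(b,c)\mapsto xb-yc$ is surjective there, and $f(xb-yc)=f(xb)$ when $y=0$. So it suffices to treat $W/\Gm$.

Apply Lemma \ref{torsor} to the disjoint divisors $x=0$ and $f(xb)=0$, with the functions $w$ and $xy$. Put
\[w_1=\frac{w-1}{x},\qquad t=\frac{xy-1}{f(xb)},\qquad y_1=\frac{y+g}{f(xb)}.\]
Since $t=xy_1-1$ and $y_1=y-gt$, we may adjoin $y_1$ in place of $t$. Thus $W'$ is the preimage of $W$ in the affine space with coordinates $b,x,y_1,w_1$, where $w=1+xw_1$ and $y=f(xb)y_1-g$. On this space the conditions $(x,w)\ne0$ and $(f(xb),y)\ne0$ hold automatically. The locus $x=y=0$ is given by $x=y_1-g(0,b)=0$. Hence $W'\simeq(\bA^2\setminus\{0\})\times\bA^n$, which satisfies \SA\ by Lemma \ref{plane}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{big}]
By Lemma \ref{rules}(1), it suffices to treat $\bA^n\setminus Z$, where $Z$ is reduced of codimension at least two. We use induction on $n$. If $n\le1$, then $Z$ is empty.

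Choose a linear projection $\bA^n=\bA^{n-1}\times\bA^1\to\bA^{n-1}$ which maps $Z$ finitely and birationally onto its image. Then $Z\to\bA^{n-1}$ is a closed immersion over the complement of a closed subset $\Sigma$ of codimension at least two. By induction, there is an open affine space $A\subset(\bA^{n-1}\setminus\Sigma)\times Y$ with $Y$ rational.

Let $Z'$ be the preimage of $Z$ in $A\times\bA^1\subset\bA^n\times Y$. It projects isomorphically onto a proper closed subscheme of $A$. So the coordinate $y$ of $\bA^1$ agrees on $Z'$ with a polynomial on $A$. After subtracting this polynomial from $y$, we have $Z'\subset\{f=y=0\}$ for some polynomial $f\ne0$ on $A$. The complement of $\{f=y=0\}$ in $A\times\bA^1$ is open in $(\bA^n\setminus Z)\times Y$, and it satisfies \SA\ by Lemma \ref{hyper}.
\end{proof}

\section{Split divisors}\label{s4}

In this section, $X$ and $T$ are arbitrary smooth projective varieties and $M=X\times T$.

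\subsection{Transferring blow-ups to the second factor}

\begin{defin}\label{split}
A prime divisor $E$ of a smooth birational model of $M\times\bA^a$ is {\it split} if there are an open subset $O\subset M\times\bA^a$, a closed subscheme $Z\subsetneq O$ and a $T$-scheme $Z_0$ of finite type such that:
\begin{enumerate}
\item $E$ is a divisor on $\Bl_ZO$;
\item there is an open immersion $Z\to X\times Z_0$ of schemes over $X\times T$.
\end{enumerate}
\end{defin}

In (2), nothing is required of the map $Z\to\bA^a$. Divisors on $M\times\bA^a$ are split, with $Z=\emptyset$. By shrinking $O$ around the center of $E$, we can make $Z_0$ affine.

\begin{prop}\label{transfer}
Let $U$ be a smooth birational model of $M\times\bA^a$ which satisfies \SA\ and all of whose prime divisors are split. Then $X\times T'$ satisfies \SA\ for a variety $T'$ birational to $T\times\bA^b$, for some $b$.
\end{prop}

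\begin{proof}
Let $E_1,\dots,E_q$ be the prime divisors of $U$ which are not divisors on $M\times\bA^a$. Choose data $O_j,Z_j,Z_{0,j}$ for $E_j$, with $Z_{0,j}$ affine. By Proposition \ref{big}, we may replace $U$ by a big open subset. So we may assume that the $E_j$ are disjoint, and that a neighborhood of $E_j$ is an open subset of $\Bl_{Z_j}O_j$ on which the exceptional Cartier divisor $D_j$ has support $E_j$. Put $D=\sum D_j$.

Embed $Z_0=\bigsqcup Z_{0,j}$ over $T$ as a closed subscheme of $T\times\bA^b$ of codimension at least two, and put
\[T'=\Bl_{Z_0}(T\times\bA^b).\]
The scheme $Z=\bigsqcup Z_j$ is now open in $X\times Z_0\subset M\times\bA^b$. Thus it carries two maps, the original map $\alpha:Z\to\bA^a$ and the new map $\beta:Z\to\bA^b$. Let $U'\subset X\times T'$ be the open subset lying over the complement of $(X\times Z_0)\setminus Z$. Its exceptional Cartier divisor $D'$ maps to $Z$, and so does $D$. Define
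\begin{align*}
P&=\text{the dilatation of $U\times\bA^b$ along $(D,\beta)$},\\
P'&=\text{the dilatation of $U'\times\bA^a$ along $(D',\alpha)$}.
\end{align*}
Both are birational models of $M\times\bA^a\times\bA^b$. We claim that every prime divisor $E$ of $P$ is a divisor on $P'$.

If $E$ is not the preimage of some $E_j$, then it is a divisor on $M\times\bA^a\times\bA^b$. The map from $P'$ to this variety is an isomorphism away from the preimage of $Z_0$, which has codimension at least two. So the claim holds in this case.

Let $E$ be the preimage of $E_j$. Embed $Z_j$ in $M\times\bA^a\times\bA^b$ by means of $(\alpha,\beta)$. The center of $E$ lies on $Z_j$, and we work in a small neighborhood of this point. Let $u$ and $v$ be the coordinates of $\bA^a$ and $\bA^b$. Let $I$, $I'$ and $J$ be the ideals of $Z_j$ in $M\times\bA^a$, in $M\times\bA^b$ and in $M\times\bA^a\times\bA^b$, respectively. For local lifts $\tilde\beta$ to $M\times\bA^a$ and $\tilde\alpha$ to $M\times\bA^b$, we have
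\[J=I+(v-\tilde\beta)=I'+(u-\tilde\alpha).\]
The chart of the blow-up $\Bl_J$ attached to an element $g\in I$ is obtained by adjoining $I/g$ and $(v-\tilde\beta)/g$. These charts describe $P$ near the generic point of $E$, so $E$ is a divisor on $\Bl_J$. In the same way, the union of the charts attached to elements of $I'$ is open in $P'$.

It remains to show that this union is big in $\Bl_J$. Put $z=u-\tilde\alpha$, and let $R$ be the coordinate ring of an affine neighborhood in $M\times\bA^b$. The complement of the union is covered by the charts attached to the $z_i$. In the chart of $z_1$, say, it is the zero locus of $I'/z_1$. The ring of this locus is a localization of a quotient of
\[(R/I')[z_1,z_2/z_1,\dots,z_a/z_1].\]
Its dimension is therefore at most $\dim R/I'+a\le\dim R+a-2$. This proves the claim.

Now $P$ satisfies \SA\ by Lemma \ref{rules}(2). By the claim and Proposition \ref{big}, so does $P'$. By Lemma \ref{rules}, so do $U'$ and $X\times T'$.
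\end{proof}

\subsection{Generic parameters}
We next show that the hypothesis only has to be checked over the generic point of a parameter space.

\begin{prop}\label{generic}
Let $\varphi:B\to M$ be a birational morphism from a big open subset $B\subset\bA^N$. Let $S=\bA^s$ and $F=\bk(S)$. Suppose that there is a birational map $\psi:\bA^N_F\dashrightarrow M_F$ under which every prime divisor of $\bA^N\times S$ dominating $S$ is split over $M\times S$. Then the conclusion of Proposition \ref{transfer} holds.
\end{prop}

\begin{proof}
Choose a non-zero polynomial $h$ on $S$ such that, for every prime divisor $H$ of $S_h=\{h\ne0\}$, the divisor $\bA^N\times H$ is a divisor on $M\times S$. Then all prime divisors of $\bA^N\times S_h$ are split. Hence all prime divisors of $\bA^N\times S_h\times B$ are split over $M\times S\times\bA^N$.

We will extend $\bA^N\times S_h\times B$ to an affine bundle $U$ over a big open subset of $S\times B$, in such a way that the new divisors are split. Such a $U$ satisfies \SA\ by Proposition \ref{big} and Lemma \ref{rules}, so Proposition \ref{transfer} will finish the proof.

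Let $\varpi$ be an irreducible factor of $h$. Let $\sO$ be the local ring of $S\times B$ along $\varpi=0$, and let $F'$ be its fraction field. The morphism $\varphi$ defines a section $\Delta$ of $M\times S\times B\to S\times B$. Let $R$ be the local ring of $M\times S\times B$ at the generic point of $\Delta\cap\{\varpi=0\}$. It has regular parameters $\varpi,\xi_1,\dots,\xi_N$, where the $\xi_i$ define $\Delta$.

The $F'$-point of $M$ given by $\Delta$ lies over the generic point of $M_F$, so $\psi^{-1}$ is a local isomorphism there. We can therefore choose affine linear coordinates $a_1,\dots,a_N$ on $\bA^N_{F'}$, centered at the corresponding point, such that $\xi_i-a_i$ vanishes to order at least two at $a=0$.

For $l>0$, consider the model $\mathrm{Spec}\,\sO[a/\varpi^l]$ of $\bA^N_{F'}$, and let $v_l$ be the valuation of its closed fiber. If a rational function $\rho$ is regular at $a=0$ and vanishes there to order at least $e$, then
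\[v_l(\rho)\ge el-C_\rho\qquad\text{for } l\gg0,\]
where $C_\rho$ does not depend on $l$. Apply this first to $\rho-\rho(0)$, where $\rho$ runs over finitely many generators of an $\sO$-algebra of which $R$ is a localization. We find that $v_l$ dominates $R$ for $l\gg0$. Apply it next to $\xi_i-a_i$. We find that $\xi_i/\varpi^l$ and $a_i/\varpi^l$ have the same residue for $l\gg0$.

The ring $R[\xi/\varpi^l]/(\varpi)$ is the polynomial ring in the $\xi_i/\varpi^l$ over $\sO/(\varpi)$. Since the residues of these elements are algebraically independent, $v_l$ is the valuation of the prime $(\varpi)$ of $R[\xi/\varpi^l]$. So the closed fiber of our model is a divisor on the blow-up of $Z=\Delta\cap\{\varpi^l=0\}$. As $\varphi$ is birational, a dense open subscheme of $Z$ is isomorphic over $M$ to an open subscheme of $M\times\mathrm{Spec}\,\bk[S]/(\varpi^l)$. Hence this divisor is split.

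Spreading out these models, one for each factor $\varpi$, and gluing them to $\bA^N\times S_h\times B$ gives $U$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Let $X$ and $T$ be as in Theorem \ref{main}. We may assume that $T$ is smooth and projective. Since $X\times T$ is rational, $X$ has a $\bk$-point. The class $H$ is Galois invariant, because $\Pic(X_{\kc})$ is torsion-free. It is therefore defined over $\bk$. Put $r=d-2\ge1$. By \cite{Fuj}, the system $|H|$ embeds $X$ in $\bP^{n+r}$ as a variety of degree $r+2$.

\subsection{Residual involutions}

\begin{lem}\label{span}
If a linear subspace $\Lambda\subset\bP^{n+r}$ of dimension $r$ meets $X$ transversally, then any $r+1$ of the $r+2$ geometric points of $\Lambda\cap X$ span $\Lambda$.
\end{lem}

\begin{proof}
By Bertini's theorem and adjunction, a general $\bP^{r+1}\supset\Lambda$ cuts out on $X$ a smooth non-degenerate curve of genus one and degree $r+2$. By Riemann--Roch, any $r+1$ points of such a curve are linearly independent.
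\end{proof}

Let $G\subset X^{r+1}$ be the open set of tuples $(x,p_1,\dots,p_r)$ which span an $r$-plane transversal to $X$. For such a tuple, let $\sigma_p(x)$ be the remaining point of intersection. This defines a morphism $G\to X$. By Lemma \ref{span}, both maps
\begin{equation}\label{inv}
(x,p_1,\dots,p_r)\mapsto(\sigma_p(x),p_1,\dots,p_r),\qquad
(x,p_1,\dots,p_r)\mapsto(x,\sigma_p(x),p_2,\dots,p_r)
\end{equation}
are regular involutions of $G$. As $X$ is smooth, a general $r$-plane through any given point of $X$ is transversal to $X$. Thus:
\begin{equation}\label{meets}
\text{$G$ meets $\{z\}\times X^r$ for every geometric point $z$ of $X$.}
\end{equation}

\begin{lem}\label{pseudo}
Let $F/\bk$ be a field extension and let $p\in X^r(F)$ lie over the generic point of $X^r$. Let $W$ be the blow-up of $X_F$ at $p_1,\dots,p_r$. Then $\sigma_p$ induces a birational involution of $W$ which is an isomorphism in codimension one.
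\end{lem}

\begin{proof}
By Lemma \ref{span}, the span of $p_1,\dots,p_r$ meets $X_F$ scheme-theoretically in these points only. Hence the projection from this span is a morphism $g:W\to\bP^n_F$ with $g^*\sO(1)\sim H-\sum E_i$, where the $E_i$ are the exceptional divisors. In particular,
\[K_W\sim-(n-1)H+(n-1)\sum E_i\sim-(n-1)g^*\sO(1).\]
By construction, $g\circ\sigma_p=g$. Take a smooth projective variety $\widetilde W$ with birational morphisms $\mu,\nu:\widetilde W\to W$ such that $\nu=\sigma_p\circ\mu$. Then $\mu^*K_W\sim\nu^*K_W$, so the ramification divisors of $\mu$ and $\nu$ are linearly equivalent. An effective exceptional divisor does not move, so they are equal. Since $W$ is smooth, their supports are the exceptional loci. Thus $\mu$ and $\nu$ contract the same divisors.
\end{proof}

\subsection{Moving the centers}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=X\times T$. As $M$ is rational and projective, there is a birational morphism $\varphi:B\to M$ from a big open subset $B\subset\bA^N$. The closure of the graph of $\varphi$ in $\bP^N\times M$ is projective and birational over $M$. So it is a blow-up $\Bl_{Z_1}M$, and it contains $B$ as an open subset.

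Let $S=(\bA^N)^r$ and $F=\bk(S)$. By means of $\varphi$, we identify a dense open subset $S_0\subset S$ with an open subset of $M^r$. We write its points as $((p_1,t_1),\dots,(p_r,t_r))$. In particular, we obtain a point $p\in X^r(F)$ as in Lemma \ref{pseudo}. Put
\[\psi=(\sigma_p\times\mathrm{id}_T)\circ\varphi_F:\bA^N_F\dashrightarrow M_F .\]
We check that every prime divisor $E$ of $\bA^N_F$ is split with respect to $\psi$.

\smallskip
{\it Case 1: $E$ is not contracted by $\varphi_F$.} By Lemma \ref{pseudo}, $\psi$ takes $E$ to a divisor on $W\times T$. This is either a divisor on $M_F$, which is split, or one of the $E_i\times T$. The latter is the exceptional divisor of the blow-up of $\{x=p_i\}\subset M\times S_0$, where $(x,t)$ denotes the point of $M$. Over $X\times T$, this subscheme is open in $X\times(T\times T\times M^{r-1})$. So $E$ is split.

\smallskip
{\it Case 2: $E$ is contracted by $\varphi_F$.} Then $E$ is the base change of a prime divisor $E_0$ of $B$. Let $\Omega\subset M\times S_0$ be the open subset where $(x,p_1,\dots,p_r)\in G$. The first map in \eqref{inv} gives a regular involution of $\Omega$. By \eqref{meets}, $\Omega$ contains the generic point of $\overline{\varphi(E_0)}\times S_0$. Since $E_0$ is a divisor on $\Bl_{Z_1}M$, it follows that $\psi$ makes $E$ a divisor on $\Bl_Z\Omega$, where $Z$ is the closed subscheme
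\[Z=\{(\sigma_p(x),t)\in Z_1\}\subset\Omega .\]
The second map in \eqref{inv} shows that
\begin{align*}
\theta:\Omega&\to X\times M\times T\times M^{r-1},\\
\big(x,t,(p_i,t_i)_i\big)&\mapsto\big(x,\ (\sigma_p(x),t),\ t_1,\ (p_i,t_i)_{i\ge2}\big)
\end{align*}
is an open immersion. Put $Z_0=Z_1\times T\times M^{r-1}$, regarded as a $T$-scheme through $Z_1$. Then $Z=\theta^{-1}(X\times Z_0)$, and $\theta:Z\to X\times Z_0$ is an open immersion over $X\times T$. So $E$ is split.

\smallskip
By Proposition \ref{generic}, $X\times T'\times Y'$ contains an affine space, where $T'$ is birational to $T\times\bA^b$ and $Y'$ is rational. Let $Y$ be a smooth projective compactification of the smooth locus of $T'\times Y'$. This proves the first assertion. Taking for $T$ a projective space, we see that (a) implies (b). The converse is clear.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s6}

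Each of (b) and (c) clearly implies (a). Assume (a). After a purely transcendental extension of $K$, we may suppose that $V$ is the generic fiber of a morphism $\pi:X\to S$ of smooth projective complex varieties, with $X$ rational and $\dim S\ge1$. As in \S\ref{s5}, choose a birational morphism $\varphi:B\to X$ from a big open subset $B\subset\bA^N$, and a subscheme $Z\subset X$ such that $B$ is open in $\Bl_ZX$.

\subsection{Arbitrary generic fibers}
The variety $\Bl_{Z\times\{0\}}(X\times\bP^1)$ contains an affine bundle over $B$ as an open subset, namely the dilatation of $B\times\bA^1$ along the exceptional divisor and the zero section. Let $W$ be a resolution which is an isomorphism over the smooth locus. By Proposition \ref{big} and Lemma \ref{rules}, $W\times Y$ contains an affine space for some smooth projective rational variety $Y$. The morphism $W\times Y\to S\times\bP^1\times Y$ proves (b).

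\subsection{Severi--Brauer fibers}
Now let $V$ be a Severi--Brauer variety of dimension $n\ge1$. Let $S_0\subset S$ be a dense open subset over which $\pi$ is a Severi--Brauer scheme $X_0\to S_0$. Put $f=\pi\circ\varphi$, and write $a$ for the coordinates on $B$. Let $E_j=\{e_j(a)=0\}$ be the finitely many prime divisors of $B$ which are not divisors on $X_0$. After shrinking $B$ to a big open subset, we may assume that they are disjoint.

Take a second copy of $\bA^N$, with coordinates $u$, and put $K'=K(u)$. For $l\ge2$, let $P$ be the dilatation of $B\times\bA^N$ along the divisor $l\sum E_j$ and the section $u=a$. Then $P$ satisfies \SA, and its function field is $K'(V)$. Let $w_j$ be the valuation of the preimage of $E_j$ in $P$, and let $v_j$ be its restriction to $K'$. All other prime divisors of $P$ are divisors on $X_0\times\bA^N$.

\begin{claim}\label{model}
For $l\gg0$, the valuation $v_j$ is divisorial, and $V_{K'}$ extends to a Severi--Brauer scheme over its valuation ring whose closed fiber defines $w_j$.
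\end{claim}

\begin{proof}
We omit the index $j$. Put $F=\bC(u)$ and $\varpi=e(u)$, so that $K'=F(S)$ and $K'(V)=F(a)$. Give $F$ the $\varpi$-adic valuation, with residue field $\kappa$. Near $E$ we have $u=a+e(a)^lu'$, where $u'$ are fiber coordinates on $P$. In particular, $e(u)/e(a)$ has residue $1$. Hence $w$ extends the valuation of $F$, and the residues of $(a-u)/\varpi^l$ are algebraically independent over $\kappa$. In other words, $w$ is the Gauss valuation of the polydisc $|a-u|\le|\varpi|^l$. Let $L$ be the completion of $F(a)$ at $w$.

The $F$-point $u$ of $B$ lies over the generic point. Let $y=(y_1,\dots,y_s)$ be local parameters of $S_F$ at $f(u)$, and let $R$ be the henselization of the local ring there. The fiber over $f(u)$ has the $F$-point $\varphi(u)$, so $X\times_S\mathrm{Spec}\,R\simeq\bP^n_R$. Choose affine coordinates $z=(z_1,\dots,z_n)$ on $\bP^n_R$ vanishing at $\varphi(u)$. Then $y$ and $z$ are algebraic power series in $a-u$, without constant terms and with independent linear parts.

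After $F$-linear substitutions $y\mapsto Ay$ and $z\mapsto A'z+A''y$, we may assume that these linear parts are obtained from $a-u$ by a matrix invertible over the valuation ring of $F$. The isomorphism with $\bP^n$ is defined over a finitely generated $F$-subalgebra $R_0\subset R$ containing the coordinate ring of an affine neighborhood of $f(u)$. The generators of $R_0$ are algebraic power series in $y$. None of these choices depends on $l$.

Algebraic power series converge near the origin, since the ring of convergent series is henselian. So for $l\gg0$ the following hold:
\begin{itemize}
\item The series $y$ and $z$ define elements of $L$, and their non-linear terms have valuation greater than $l$. Hence the residues of $y/\varpi^l$ and $z/\varpi^l$ are algebraically independent over $\kappa$.
\item The generators of $R_0$ converge on $|y|\le|\varpi|^l$. Hence they define elements of the closure $\widehat K$ of $F(y)$ in $L$.
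\end{itemize}
It follows that $\widehat K$ is the completion of $K'$ at $v$. Its value group is $\bZ$, and its residue field is purely transcendental of degree $s$ over $\kappa$. Thus $v$ is divisorial. Moreover $V_{\widehat K}\simeq\bP^n_{\widehat K}$, and $w$ is induced by the closed fiber of the model $\bP^n$ over the valuation ring of $\widehat K$ with affine coordinates $z/\varpi^l$.

Let $\mathscr A$ be the central simple algebra of $V_{K'}$. This model corresponds to an Azumaya order in $\mathscr A\otimes\widehat K$. Its intersection with $\mathscr A$ is an Azumaya order over the valuation ring of $v$, and gives the required scheme.
\end{proof}

\begin{proof}[Proof that (a) implies (c)]
The $v_j$ are distinct, because their restrictions to $\bC(u)$ are. The center of $v_j$ on $S\times\bA^N$ is the closure of the graph of $f|_{E_j}$, which has codimension $\dim S+1\ge2$. So no $v_j$ is a divisor on $S_0\times\bA^N$.

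Choose a birational morphism $S'\to S\times\bP^N$, with $S'$ smooth and projective, such that all $v_j$ are divisors on $S'$. Spread out the models of Claim \ref{model} and glue them to $X_0\times\bA^N$. This gives a Severi--Brauer scheme $\mathscr X\to S_0'$ over an open subset of $S'$ which contains the generic points of the $v_j$ and of all prime divisors of $S_0\times\bA^N$. Every prime divisor of $P$ is a divisor on $\mathscr X$. By Proposition \ref{big}, $\mathscr X$ satisfies \SA.

Take a smooth projective compactification of $\mathscr X$ with a morphism to $S'$. Its canonical class is not pseudo-effective over $S'$. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program over $S'$ ends with a Mori fiber space $W\to S''$ over $S'$. All curves in fibers over $S_0'$ are numerically proportional. Hence each birational step is an isomorphism over $S'_0$, and $S''\to S'$ is birational. Thus $W$ contains $\mathscr X$, and the generic fiber of $W\to S''$ is $V_{K'}$.

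Choose a smooth projective rational variety $Y$ such that $W\times Y$ contains an affine space. Then $W\times Y\to S''\times Y$ is the required Mori fiber space.
\end{proof}

\section{Applications of Theorem \ref{main}}\label{s7}

\subsection{Quartic surfaces and cubic hypersurfaces}

\begin{cor}\label{dp4}
A smooth del Pezzo surface $X$ of degree $4$ over $\bk$ satisfies \SA\ if and only if $X(\bk)\ne\emptyset$ and $H^1(\bk',\Pic(X_{\kc}))=0$ for every finite extension $\bk'/\bk$.
\end{cor}

\begin{proof}
By \cite[Corollary 1.2]{TZ}, these two conditions characterize the stable rationality of $X$.
\end{proof}

\begin{cor}\label{cubic}
For every $n\ge3$, there is a smooth cubic $n$-fold over $\bQ$ which is a direct factor of a smooth projective compactification of an affine space. A very general complex cubic threefold is not such a factor.
\end{cor}

\begin{proof}
Stably rational smooth cubic $n$-folds over $\bQ$ exist by \cite[Theorem 1.3]{TZ}. On the other hand, a direct factor of a smooth projective rational variety has an integral decomposition of the diagonal. A very general cubic threefold has none, by \cite{EGS}.
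\end{proof}

\subsection{Application to del Pezzo fibrations}
A del Pezzo fibration of degree at most $4$ and relative Picard rank one has no vertical cylinder at all (\cite{DK18}). Applying Theorem \ref{main} over the function field of the base and spreading out, we obtain the stable counterpart.

\begin{cor}
Let $X\to S$ be a dominant morphism of complex varieties whose generic fiber is a del Pezzo variety of degree at least $3$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] The generic fiber is stably rational over $\bC(S)$.
\item[(b)] After shrinking $S$, there is a smooth projective morphism $Y\to S$ with rational generic fiber such that $X\times_SY\to S$ has a vertical $\bA^r$-cylinder, where $r$ is its relative dimension.
\end{enumerate}
\end{cor}

\section{Remarks on Theorem \ref{main}}\label{s8}

\subsection{Singular del Pezzo surfaces}
Theorem \ref{main} does not extend to the Du Val del Pezzo surfaces of rank one considered in \cite{Sw}. In the proof, \eqref{meets} fails at a singular point.

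\begin{eg}
Over $\bQ$, let
\[X=\{x_0(x_1x_3-x_2^2)+x_3^3-2x_1^3=0\}\subset\bP^3 .\]
This is a rational cubic surface with a single singular point, of type $A_1$. Its minimal resolution $\widetilde X$ is the blow-up of $\bP^2$ at the six conjugate points $[1:t:t^2]$ with $t^6=2$. The exceptional curve $C$ of $\widetilde X\to X$ is the strict transform of the conic through these points. In particular, $X$ has rank one.

Suppose that $X\times Y$ contains an affine space for some variety $Y$, which we may take smooth and projective. Then the geometric components of the boundary form a basis of
\[\Cl((X\times Y)_{\overline{\bQ}})=\Cl(X_{\overline{\bQ}})\oplus\Pic(Y_{\overline{\bQ}}),\]
and the Galois group permutes this basis. An extension of a permutation module by $\bZ$ splits, and the same then holds for its direct summands. So the sequence of Galois modules
\[0\to\bZ C\to\Pic(\widetilde X_{\overline{\bQ}})\to\Cl(X_{\overline{\bQ}})\to0\]
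splits. As the intersection form is unimodular, some invariant class $D$ satisfies $(D\cdot C)=1$. But the invariant classes are spanned by the class of a line and the sum of the six exceptional curves. These have degrees $2$ and $6$ on $C$, a contradiction.
\end{eg}

\subsection{The general case}
We have not solved Problem \ref{prob2} for all smooth projective varieties, and our proof gives no useful bound on $\dim Y$. Theorem \ref{main2} with $K=\bC$ shows that every stably rational smooth projective complex variety is the general fiber of a morphism from a smooth compactification of an affine space. To avoid degenerate fibers we needed the residual involutions, and we know no substitute for them in general.

\begin{prob}
Does every stably rational smooth projective variety satisfy \SA?
\end{prob}

\end{document}
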